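\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{mathtools}

\newcommand{\p}{\partial}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\jz}{\langle z\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[Well-posedness for a magnetization-variables model]{On the range of global well-posedness for a magnetization-variables model of the Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

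\begin{abstract}
Pooley proved that a variant of the Navier--Stokes equations in magnetization variables is globally well-posed in $\dot H^{1/2}(\TT^3)$. That system is the case $\gamma=2$, $d=3$ of
\[
\p_tw+(\PP w\cdot\nabla)w+\frac12\nabla|w|^2+(-\Delta)^{\gamma/2}w=0\quad\text{on }\TT^d.
\]
We prove global well-posedness and exponential decay for all $d\geq2$ and $1\leq\gamma\leq2$. The data may be arbitrarily large in $VMO^{-1}$ if $\gamma=2$, in the closure of the smooth fields in $B^{1-\gamma}_{\infty,\infty}$ if $1<\gamma<2$, and in $C(\TT^d)$ if $\gamma=1$. For $\gamma<1$ solutions can blow up.

The principal case is $\gamma=1$, where the maximum principle is critical and the first-order part of the system is not symmetrizable. It rests on a Liouville theorem for bounded ancient solutions. We also show that Pooley's theorem fails in $\dot H^s(\TT^3)$ for $0\leq s<1/2$, and that the original model admits no a priori energy estimate.
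\end{abstract}

\maketitle

\section{Introduction}
The velocity of an incompressible viscous fluid can be written as the Leray projection $u=\PP w$ of a magnetization variable $w$. In terms of $w$ the Navier--Stokes equations read
\begin{equation}\label{eqMag}
\p_tw+(u\cdot\nabla)w+(\nabla u)^\top w-\Delta w=0.
\end{equation}
Pooley \cite{Pooley} introduced the model in which $(\nabla u)^\top w$ is changed to $(\nabla w)^\top w$. It has the scaling of \eqref{eqMag} and conserves momentum, and $|w|$ obeys a maximum principle. We study this model with dissipation of order $0<\gamma\leq2$:
\begin{equation}\label{eqModel}
\p_tw+(u\cdot\nabla)w+\frac12\nabla|w|^2+\Lambda^\gamma w=0,\qquad u=\PP w.
\end{equation}
Here $\Lambda=(-\Delta)^{1/2}$, the domain is $\TT^d=\RR^d/2\pi\ZZ^d$ with $d\geq2$, and $w$ has zero mean.

For $\gamma=2$ and $d=3$, the main theorem of \cite{Pooley} associates to each $w_0\in\dot H^{1/2}$ a unique solution in $C([0,\infty);\dot H^{1/2})\cap L^2(0,\infty;\dot H^{3/2})$, which is classical for $t>0$. The proof builds on work of Pooley and Robinson \cite{PR} on the Burgers equations, and we know of no later improvement. Other globally regular models are studied by Grafke, Grauer and Sideris \cite{GGS} and by Larios \cite{Larios}. Our aim is to find how much dissipation, and how much regularity of the data, Pooley's theorem requires.

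To describe the data, let
\[
\|w\|_{E_T}\coloneqq\sup_{0<t<T}t^{1-1/\gamma}\|w(t)\|_{L^\infty}\qquad\text{if }1\leq\gamma<2,
\]
and for $\gamma=2$ take the norm of Koch and Tataru \cite{KT},
\[
\|w\|_{E_T}\coloneqq\sup_{0<t<T}t^{1/2}\|w(t)\|_{L^\infty}+\sup_{x,\ r^2<T}\Big(r^{-d}\int_0^{r^2}\!\!\int_{B_r(x)}|w|^2\Big)^{1/2}.
\]
Let $\cX_\gamma$ be the closure of the smooth mean-zero fields in the norm $\|\e^{-t\Lambda^\gamma}w_0\|_{E_1}$. Thus $\cX_1$ consists of the continuous mean-zero fields and $\cX_2=VMO^{-1}$. In between, the norm is that of $B^{1-\gamma}_{\infty,\infty}$. For $\gamma>1$ and mean-zero fields we have the embeddings of critical spaces
\[
\dot H^{d/2+1-\gamma}\subset L^{d/(\gamma-1)}\subset\cX_\gamma.
\]
An \emph{$\cX_\gamma$-solution} is a solution of \eqref{eqModel} that is smooth for $t>0$, tends to $w_0$ in distributions as $t\to0$, and has the following further property. If $\gamma=1$ it is continuous up to $t=0$. If $\gamma>1$ then $\|w\|_{E_T}+\|\PP w\|_{E_T}\to0$ as $T\to0$.

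\begin{theorem}\label{thmMain}
Let $d\geq2$ and $1\leq\gamma\leq2$. Every $w_0\in\cX_\gamma$ gives rise to a unique global $\cX_\gamma$-solution of \eqref{eqModel}. For all $k\geq0$ and $\lambda<1$ it satisfies $\|w(t)\|_{C^k}=O(\e^{-\lambda t})$ as $t\to\infty$.

If $0<\gamma<1$, there are smooth data for which the solution blows up in finite time.
\end{theorem}

Section \ref{secCritical} contains the main estimate, which is the scale-invariant bound
\[
t\|\nabla w(t)\|_{L^\infty}\leq C(d,\|w_0\|_{L^\infty})\qquad\text{for }\gamma=1.
\]
In Section \ref{secGWP} we deduce Theorem \ref{thmMain} and check that it recovers the solutions of \cite{Pooley}. The case $\gamma>1$ is much easier, and combines the maximum principle with the fixed-point arguments of Koch and Tataru \cite{KT} and Yu and Zhai \cite{YZ}. The blowup for $\gamma<1$ is inherited from the fractal Burgers equation, for which it was proved on the circle by Kiselev, Nazarov and Shterenberg \cite{KNS}.

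It is asked in \cite{Pooley} whether the original model has an existence theory below $H^{1/2}$, in particular in $L^2$. In Section \ref{secBelow} we prove the following.

\begin{theorem}\label{thmBelow}
Let $\gamma=2$, $d=3$ and $0\leq s<1/2$.
\begin{enumerate}
\item[(i)] There is a non-zero solution in $C([0,\infty);\dot H^s)\cap L^2(0,\infty;\dot H^{s+1})$, smooth for $t>0$, with $w(0)=0$.
\item[(ii)] There are smooth data, tending to zero in $\dot H^s$ and bounded in $\cX_2$, whose solutions satisfy $\int_0^T\|w_n\|_{L^2}^2\,\d t\to\infty$ for every $T>0$.
\item[(iii)] There is a $w_0\in\dot H^s$ with $\PP w_0=0$ that admits no weak solution with $\PP w\in L^\infty(0,T;L^p)$, for any $T>0$ and any $p>6/(3-2s)$.
\end{enumerate}
\end{theorem}

The solution in (i) is the periodic version of one used by Jenssen \cite{Jenssen} for the Burgers equations. For non-existence results for the scalar viscous Hamilton--Jacobi equation see \cite{BSW}. The solutions excluded in (iii) need not be gradients, and for $L^2$ data every $p>2$ is covered.

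Global regularity with critical dissipation is well understood for scalar equations, through the work of Kiselev, Nazarov and Volberg \cite{KNV}, Caffarelli and Vasseur \cite{CaV}, Silvestre \cite{Silvestre}, and Constantin and Vicol \cite{CoV}. Those arguments use comparison or truncation from both sides, applied to the unknown or to its differences. For \eqref{eqModel} the maximum principle concerns only $|w|^2$, which is merely a subsolution, and its drift $u+w$ is neither divergence free nor a priori bounded. There is no energy inequality. Moreover, the symbol of the nonlinearity at a constant state is $(u\cdot\xi)I+\xi\otimes w$, and this has a Jordan block when $\xi\perp w\neq0$.

Our proof compares the dissipation of $|w|^2$ along a random trajectory with the oscillation of $w$ along a deterministic one. Several ingredients are borrowed. That one strictly convex subsolution can force regularity of a system is familiar from harmonic maps \cite{HKW}, and Kendall \cite{Kendall} gave a probabilistic approach in that setting. The passage from Liouville theorems to universal bounds follows \cite{PQS}. We follow an averaged drift as in \cite{CaV}, estimate the remainder of the drift by the pointwise dissipation as in \cite{CoV}, and use a quadratic commutator estimate of the kind found in \cite{CET}.

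We write $\|f\|_s=\|\Lambda^sf\|_{L^2}$, $(\cdot,\cdot)$ for the $L^2$ inner product, $[f]_\alpha$ for the H\"older seminorm, and $\jz=(1+|z|^2)^{1/2}$. Repeated indices are summed. Periodic functions are regarded as functions on $\RR^d$. The operator $P_r=\e^{-r\Lambda}$ is convolution with the Poisson kernel $c_dr^{-d}\langle x/r\rangle^{-d-1}$.

\section{Regularity for critical dissipation}\label{secCritical}
\subsection{Classical solutions}
We recall the identity $2f\cdot\Lambda^\gamma f=\Lambda^\gamma|f|^2+D_\gamma[f]$ (see \cite{CC,CoV}), in which $D_2[f]=2|\nabla f|^2$ and
\[
D_\gamma[f](x)=c_{d,\gamma}\int_{\RR^d}\frac{|f(x)-f(y)|^2}{|x-y|^{d+\gamma}}\,\d y\qquad(\gamma<2).
\]
Multiplying \eqref{eqModel} by $2w$ gives
\begin{equation}\label{eqModulus}
\p_t|w|^2+(u+w)\cdot\nabla|w|^2+\Lambda^\gamma|w|^2=-D_\gamma[w].
\end{equation}
Hence, as in \cite{Pooley}, $\|w(t)\|_{L^\infty}$ is non-increasing for smooth periodic solutions.

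For the rest of this section $\gamma=1$, $D=D_1$, and $M$ is an upper bound for $|w|$. Constants $C$ depend only on $d$ and $M$, and further dependence is shown by subscripts. Because of the Jordan block, local existence requires an energy that gives extra weight to $\PP w$.

\begin{lemma}\label{lemEnergy}
Let $m>d/2+2$ be an integer and $G=\|\nabla w\|_{L^\infty}+\|\nabla u\|_{L^\infty}$. There is a $\kappa=\kappa(d,M)$ such that, for smooth solutions on $\TT^d$, the quantity $\cE_m=\|w\|_m^2+\kappa\|u\|_m^2$ satisfies
\begin{equation}\label{eqEnergy}
\frac{\d}{\d t}\cE_m+\|w\|_{m+1/2}^2\leq C_mG\cE_m.
\end{equation}
Smooth data give rise to a local smooth solution, which can be continued as long as $G$ is bounded.
\end{lemma}
\begin{proof}
Let $z$ be a derivative of $w$ of order $m$, and write $z=y+g$, where $y=\PP z$ and $g$ is a gradient. Then
\[
\p_tz+(u\cdot\nabla)z+\nabla(w\cdot z)+\Lambda z=f,
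\]
where $f$ is a sum of products of $\nabla^ju$ or $\nabla^jw$ with $\nabla^{m+1-j}w$, for $1\leq j\leq m$. The Gagliardo--Nirenberg inequalities give $\|f\|_0\leq C_mG\|w\|_m$.

We test with $z+\kappa y$. The terms $((u\cdot\nabla)z,z)$ and $(\nabla(w\cdot z),y)$ vanish. Since $g$ is a gradient,
\[
((u\cdot\nabla)z,y)=-((\nabla u)^\top g,y),\qquad(\nabla(w\cdot g),z)=((\nabla w)^\top g+(w\cdot\nabla)g,g),
\]
and both are $O(G\|z\|_0^2)$. For the remaining term, the double-integral formula for $\|\cdot\|_{1/2}$ and the bound $D[w]\leq CG$ give
\[
|(\nabla(w\cdot y),z)|\leq\tfrac12\|z\|_{1/2}^2+\tfrac12\|w\cdot y\|_{1/2}^2\leq\tfrac12\|z\|_{1/2}^2+C\|y\|_{1/2}^2+CG\|y\|_0^2.
\]
The dissipation is $\|z\|_{1/2}^2+\kappa\|y\|_{1/2}^2$, so \eqref{eqEnergy} follows for large $\kappa$.

The same calculation applies to the Fourier--Galerkin approximations $w_n$ as long as $|w_n|\leq M\coloneqq\|w_0\|_{L^\infty}+1$. Since $G\leq C_m\cE_m^{1/2}$, it bounds $\cE_m$, and hence $\|\p_tw_n\|_{L^\infty}$, for a short time. So for large $n$ the condition $|w_n|\leq M$ persists for a time depending only on $M$ and $\|w_0\|_m$. On that interval \eqref{eqEnergy} bounds all higher norms as well. Existence follows by compactness, and continuation follows from \eqref{eqEnergy} and the maximum principle.
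\end{proof}

Limits of rescaled solutions are not periodic, so we need a class of solutions on $\RR^d$. There $\PP=\frac{d-1}{d}I+\mathrm{p.v.}\,\mathcal K*$, where $\mathcal K$ is smooth away from the origin, homogeneous of degree $-d$, and has zero mean on spheres. For bounded H\"older continuous $f$ we set
\[
\PP_0f(x)\coloneqq\frac{d-1}{d}(f(x)-f(0))+\mathrm{p.v.}\int(\mathcal K(x-y)-\mathcal K(-y))f(y)\,\d y.
\]
This field is divergence free, vanishes if $f$ is constant, and equals $\PP f-\PP f(0)$ if $f$ is periodic. By the usual H\"older estimates for singular integrals, $[\PP_0f]_\alpha\leq C_\alpha[f]_\alpha$ for $0<\alpha<1$, and $\|\nabla\PP_0f\|_{L^\infty}\leq C\|f\|_{C^{1,1/3}}$.

A \emph{regular solution} on a time interval $I$ is a field $w\in C^1(\RR^d\times I)$ with $\sup_I\|w(t)\|_{C^{1,1/3}}<\infty$ that satisfies the first equation in \eqref{eqModel} with $u=\PP_0w+c(t)$, for some continuous $c$. Such solutions satisfy \eqref{eqModulus}.

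\subsection{Poisson averages}
We measure the oscillation of $f$ near $x$ at scale $r$ by
\[
\cV[f](x,r)\coloneqq\inf_{a\in\RR^d}\int_{\RR^d}|f(x+rz)-a|^2\jz^{-d-3/2}\,\d z.
\]
The weight decays faster than the Poisson kernel and more slowly than its gradient. Both facts will be used.

\begin{lemma}\label{lemV}
Let $f$ be Lipschitz with $|f|\leq M$, let $V=\cV[f]$, and let $g$ be $f$ or $\PP_0f$.
\begin{enumerate}
\item[(a)] $V(x,r)\leq C\min\{1,\ rD[f](x),\ r^{2\alpha}[f]_\alpha^2\}$ for $0<\alpha\leq2/3$. If $|x-y|\leq Kr$ and $r/K\leq r'\leq Kr$, then $V(y,r')\leq C_KV(x,r)$.
\item[(b)] For $1\leq k\leq3$,
\[
\int\frac{|g(x+rz)-P_rg(x)|^2}{\jz^{d+3/2}}\,\d z+|r^k\nabla^kP_rg(x)|^2+|r\p_rP_rg(x)|^2\leq CV(x,r).
\]
\item[(c)] $|g(x)-P_rg(x)|^2\leq CrD[f](x)$.
\item[(d)] $|P_rg(x)-P_{r'}g(y)|\leq C\log(2+|x-y|/r)+C|\log(r/r')|$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first part of (a) take $a=f(x)$. For the second, note that the two weights are comparable.

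Next we show that $\cV[\PP_0f]\leq CV$. We may take $x=0$ and $r=1$. Let $a$ be the minimizer for $f$, let $A_0=B_1$ and $A_j=B_{2^j}\setminus B_{2^{j-1}}$, and set $f_j=(f-a)1_{A_j}$ and $a_j=2^{-jd/2}\|f_j\|_{L^2}$. Then $\sum_j2^{-3j/2}a_j^2\leq CV$ and, up to a constant,
\[
\PP_0f=\PP f_0+\sum_{j\geq1}(\PP f_j-\PP f_j(0)).
\]
If $j\leq k+1$, the root mean square of the $j$th term over $A_k$ is at most $Ca_j$, because $\PP$ is bounded on $L^2$ and $|\PP f_j(0)|\leq Ca_j$ for $j\geq1$. If $j\geq k+2$, it is at most $C2^{k-j}a_j$ by the smoothness of $\mathcal K$. So the root mean square $b_k$ of the sum satisfies
\[
2^{-3k/4}b_k\leq C\sum_j2^{-|k-j|/4}\,2^{-3j/4}a_j,
\]
and Young's inequality gives $\sum_k2^{-3k/2}b_k^2\leq CV$, as required.

The rescaled kernels of $P_r$, $r^k\nabla^kP_r$ and $r\p_rP_r$ are $O(\jz^{-d-1})$, with integrals $1$, $0$ and $0$ respectively. Hence (b) follows from $\cV[g]\leq CV$ and the Cauchy--Schwarz inequality. For (c) we integrate $|\p_sP_sg(x)|\leq Cs^{-1/2}D[f](x)^{1/2}$ over $(0,r)$. For (d) we integrate $|\nabla_{x,s}P_sg|\leq C/s$ along the polygonal path through $(x,r)$, $(x,h)$, $(y,h)$, $(y,r)$ and $(y,r')$, where $h=r+|x-y|$.
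\end{proof}

Part (d) will be used to compare trajectories, through the following remark. If $h\geq0$ is locally Lipschitz and $r>0$, then
\begin{equation}\label{eqCone}
h(r)\leq Kr,\quad h'\leq K\log(2+h/\tau)\quad\Longrightarrow\quad h(\tau)\leq C_K\tau\ \text{ for }\tau\geq r.
\end{equation}
Indeed, any $C_K>K$ with $C_K>K\log(2+C_K)$ will do.

By Lemma \ref{lemV}(b), derivatives of the averages of any field are bounded by $V^{1/2}$. The next lemma shows that for solutions they are bounded by $V$ itself, apart from a boundary term.

\begin{lemma}\label{lemTransport}
Let $w$ be a regular solution on $[t-\ell,t]$, let $r>0$ and $R=r+\ell$. For $r\leq\tau\leq R$ set
\[
W=P_\tau w(t+r-\tau),\quad U=P_\tau u(t+r-\tau),\quad V=\cV[w(t+r-\tau)](\cdot,\tau).
\]
Let $X'=-(U+W)(X,\tau)$ with $X(r)=x$, and let $v(\tau)=V(X(\tau),\tau)$. Then
\begin{gather}
\Big|\frac{\d}{\d\tau}|W(X(\tau),\tau)|^2\Big|\leq C\frac{v(\tau)}{\tau},\label{eqT1}\\
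|\nabla^kP_rw(x,t)|\leq C\frac{v(R)^{1/2}}{R^k}+C\int_r^R\frac{v(\tau)}{\tau^{k+1}}\,\d\tau\qquad(k=1,2),\label{eqT2}\\
|P_rw(x,t)-W(X(R),R)|\leq Cv(R)^{1/2}+C\int_r^R\frac{v(\tau)}{\tau}\,\d\tau.\label{eqT3}
\end{gather}
\end{lemma}
\begin{proof}
The dissipation cancels against $\p_\tau P_\tau=-\Lambda P_\tau$, leaving
\[
\p_\tau W=P_\tau\big[(u\cdot\nabla)w+\tfrac12\nabla|w|^2\big].
\]
For constant vectors $a$ and $b$, the $i$th component of the bracket is
\[
b\cdot\nabla w_i+a\cdot\p_iw+\p_j\big[(u_j-b_j)(w_i-a_i)\big]+\tfrac12\p_i|w-a|^2.
\]
We apply $\p^\beta P_\tau$ with $|\beta|\leq3$, evaluate at a point, and choose $a$ and $b$ to be the values of $W$ and $U$ there. Derivatives of the Poisson kernel are $O(\jz^{-d-2})$, so Lemma \ref{lemV}(b) yields
\begin{equation}\label{eqW}
(\p_\tau-U\cdot\nabla)\p^\beta W_i=W\cdot\p_i\p^\beta W+O(\tau^{-|\beta|-1}V).
\end{equation}
By the product rule,
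\[
(\p_\tau-(U+W)\cdot\nabla)(W\cdot\p^\beta W)=W_j(\p_iW_j-\p_jW_i)\p^\beta W_i+O(\tau^{-|\beta|-1}V).
\]
The first term on the right vanishes if $\beta=0$. Otherwise it contains two differentiated factors, to which Lemma \ref{lemV}(b) applies. In both cases
\begin{equation}\label{eqWW}
(\p_\tau-(U+W)\cdot\nabla)(W\cdot\p^\beta W)=O(\tau^{-|\beta|-1}V).
\end{equation}
Taking $\beta=0$ gives \eqref{eqT1}.

Now let $|\beta|=k\leq2$, and let $\tilde X'=-U(\tilde X,\tau)$ with $\tilde X(r)=x$. By Lemma \ref{lemV}(d) and \eqref{eqCone}, $|\tilde X(\tau)-X(\tau)|\leq C\tau$. For the same reason, the integral curve of $-(U+W)$ starting from $(\tilde X(\tau),\tau)$ is within $C\sigma$ of $X(\sigma)$ at each $\sigma\in[\tau,R]$. By Lemma \ref{lemV}(a), $V\leq Cv$ along all these curves. Integrating \eqref{eqWW} therefore gives
\[
|W\cdot\p_i\p^\beta W|(\tilde X(\tau),\tau)\leq C\frac{v(R)^{1/2}}{R^{k+1}}+C\int_\tau^R\frac{v(\sigma)}{\sigma^{k+2}}\,\d\sigma.
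\]
We insert this in \eqref{eqW}, integrate along $\tilde X$ and change the order of integration:
\[
|\p^\beta W(x,r)-\p^\beta W(\tilde X(R),R)|\leq C\frac{v(R)^{1/2}}{R^k}+C\int_r^R\frac{v(\tau)}{\tau^{k+1}}\,\d\tau.
\]
Finally, Lemma \ref{lemV}(a,b) bounds $|\p^\beta W(\tilde X(R),R)|$ by $CR^{-k}v(R)^{1/2}$ when $k\geq1$, and bounds $|W(\tilde X(R),R)-W(X(R),R)|$ by $Cv(R)^{1/2}$.
\end{proof}

To return from averages to H\"older norms we use the following estimates, valid for bounded $f$ (see \cite[Chapter V, \S4]{Stein}):
\begin{equation}\label{eqStein}
\begin{aligned}
{}[f]_{1/4}&\leq C\sup_{r>0}r^{3/4}\|\nabla P_rf\|_{L^\infty},\\
\|f\|_{C^{1,1/3}}&\leq C\|f\|_{L^\infty}+C\sup_{r>0}r^{2/3}\|\nabla^2P_rf\|_{L^\infty}.
\end{aligned}
\end{equation}

\begin{corollary}\label{corShort}
Let $w$ be a regular solution on $[0,T]$, and set
\[
N(t)=\sup_{s\leq t}s^{1/4}[w(s)]_{1/4},\qquad\Omega(t)=\sup_{x,R}\ \min\{1,t/R\}^{1/4}\,\cV[w(0)](x,R)^{1/2}.
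\]
Then $N(t)\leq C\Omega(t)+CN(t)^2$. In particular, if $w(0)$ is constant then so is $w$.
\end{corollary}
\begin{proof}
We use \eqref{eqT2} with $k=1$ and $\ell=t$. By Lemma \ref{lemV}(a),
\begin{equation}\label{eqvN}
v(r+s)\leq CN(t)^2(r+s)^{1/2}(t-s)^{-1/2}\qquad(0<s<t).
\end{equation}
Since $\int_0^t(r+s)^{-3/2}(t-s)^{-1/2}\,\d s=2\sqrt{t/r}\,(r+t)^{-1}$, we find
\[
t^{1/4}r^{3/4}\|\nabla P_rw(t)\|_{L^\infty}\leq C\Omega(t)+CN(t)^2\,\frac{r^{1/4}t^{3/4}}{r+t}.
\]
The inequality follows from \eqref{eqStein}, as $\Omega$ and $N$ are non-decreasing. For the last statement, $\Omega=0$ and $N(t)\leq t^{1/4}\sup_s[w(s)]_{1/4}$. Hence $N=0$ on an interval of fixed length, and we can iterate.
\end{proof}

\subsection{Ancient solutions}
The following Liouville theorem is the heart of the proof.

\begin{proposition}\label{propLiouville}
Every regular solution on $(-\infty,0]$ is constant.
\end{proposition}
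\begin{proof}
We use the notation of Lemma \ref{lemTransport} with $r=1$, $t=-1$ and $x=0$. Thus $W=P_\tau w(-\tau)$ and $U=P_\tau u(-\tau)$, and $X(\tau)$ and $v(\tau)$ are defined for $\tau\geq1$. Put $f_\tau(z)=w(X(\tau)+\tau z,-\tau)$, so that $v(\tau)=\cV[f_\tau](0,1)$. For $\tau_0\geq1$ let
\[
S\coloneqq\int_{\tau_0}^\infty v(\tau)\frac{\d\tau}{\tau}.
\]
We will show that $S=0$ for large $\tau_0$. Then $w(-\tau)$ is constant in space for almost every $\tau>\tau_0$, and Corollary \ref{corShort} completes the proof. The constants below do not depend on $\tau_0$.

Let $L$ be the Cauchy process, that is, the L\'evy process with generator $-\Lambda$ and $L_0=0$. The density of $L_\tau/\tau$ is $c_d\jz^{-d-1}$, so $\EE|L_\tau/\tau|^{1/2}$ is a finite constant. As $u+w$ is Lipschitz in space, the equation
\[
Y_\tau=X(\tau_0)+L_\tau-\int_{\tau_0}^\tau(u+w)(Y_\sigma,-\sigma)\,\d\sigma\qquad(\tau\geq\tau_0)
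\]
has a unique solution for each path of $L$. We set
\[
\xi_\tau=\frac{Y_\tau-X(\tau)}{\tau},\qquad\delta(\tau)=\EE\,D[f_\tau](\xi_\tau),\qquad Z=\int_{\tau_0}^\infty\delta(\tau)\frac{\d\tau}{\tau}.
\]
Note that $D[f_\tau](\xi_\tau)=\tau D[w(-\tau)](Y_\tau)$. By \eqref{eqModulus} and Dynkin's formula,
\begin{equation}\label{eqDynkin}
\EE|w(Y_T,-T)|^2-\EE|w(Y_{\tau_0},-\tau_0)|^2=\int_{\tau_0}^T\delta(\tau)\frac{\d\tau}{\tau}.
\end{equation}
To justify this, one stops $Y$ on leaving a ball and mollifies $|w|^2$. The mollification can be removed because $|w|^2$ is $C^1$ and bounded in $C^{1,1/3}$ in space. The stopping can be removed because $w$ and $D[w]$ are bounded. In particular $Z\leq M^2$.

\medskip
\emph{Step 1: $S\to0$ as $\tau_0\to\infty$.}
Let $H_\tau=Y_\tau-X(\tau)-L_\tau$. Then $H_{\tau_0}=0$ and, by Lemma \ref{lemV}(c),
\[
|H'_\sigma|\leq CD[f_\sigma](\xi_\sigma)^{1/2}+J_\sigma,\qquad J_\sigma\coloneqq|(U+W)(Y_\sigma,\sigma)-(U+W)(X(\sigma),\sigma)|.
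\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{eqH}
\frac{\EE|H_\tau|}{\tau}\leq CZ^{1/2}+\frac1\tau\int_{\tau_0}^\tau\EE J_\sigma\,\d\sigma.
\end{equation}
By Lemma \ref{lemV}(d),
\[
J_\sigma\leq C\log(2+|\xi_\sigma|)\leq C\big(1+|L_\sigma/\sigma|^{1/2}+|H_\sigma/\sigma|^{1/2}\big).
\]
Gronwall's lemma, applied to each path, shows that $\mu=\sup_{\tau_0\leq\tau\leq T}\EE|H_\tau|/\tau$ is finite for each $T$. Then \eqref{eqH} gives $\mu\leq C+C\mu^{1/2}$, so $\mu\leq C$. Therefore
\begin{equation}\label{eqTight}
\EE|\xi_\tau|^{1/2}\leq C\qquad(\tau\geq\tau_0),
\end{equation}
and $|\xi_\tau|\leq K_0$ with probability at least $1/2$, for some $K_0=K_0(d,M)$.

Let $a_\tau$ be the mean of $f_\tau$ over $B_1$. For $|y|\leq K_0$ we have
\[
\int|f_\tau-a_\tau|^2\jz^{-d-1}\,\d z\leq C\int|f_\tau-f_\tau(y)|^2\jz^{-d-1}\,\d z\leq CD[f_\tau](y).
\]
Taking $y=\xi_\tau$ on the event $|\xi_\tau|\leq K_0$, we obtain
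\begin{equation}\label{eqTail}
v(\tau)\leq\int|f_\tau-a_\tau|^2\jz^{-d-1}\,\d z\leq C\delta(\tau).
\end{equation}
Hence $S\leq CZ<\infty$. Since $v$ does not depend on $\tau_0$, the claim follows.

\medskip
\emph{Step 2: $Z\leq CS$.}
Choose $T_n\to\infty$ with $\delta(T_n)\to0$. Then $v(T_n)\to0$ by \eqref{eqTail}. On the event $|\xi_T|\leq K$, Lemma \ref{lemV} gives
\[
|w(Y_T,-T)-W(X(T),T)|\leq CD[f_T](\xi_T)^{1/2}+C_Kv(T)^{1/2}.
\]
With \eqref{eqTight}, this shows that the left-hand side, which is bounded, tends to zero in probability along $T_n$. At the initial time, Jensen's inequality gives $\EE|w(Y_{\tau_0},-\tau_0)|^2\geq|W(X(\tau_0),\tau_0)|^2$. Hence, by \eqref{eqDynkin} and \eqref{eqT1},
\[
Z\leq\limsup_{n\to\infty}|W(X(T_n),T_n)|^2-|W(X(\tau_0),\tau_0)|^2\leq CS.
\]

\medskip
\emph{Step 3: the law of $\xi_\tau$.}
For $K\geq1$ we estimate $J_\sigma$ by Lemma \ref{lemV}(a,b) if $|\xi_\sigma|\leq K$, and by Lemma \ref{lemV}(d) otherwise. This gives
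\[
J_\sigma\leq C_Kv(\sigma)^{1/2}+CK^{-1/4}|\xi_\sigma|^{1/2}.
\]
By \eqref{eqH}, \eqref{eqTight} and Step 2,
\[
\sup_{\tau\geq\tau_0}\EE|\xi_\tau-L_\tau/\tau|\leq C_KS^{1/2}+CK^{-1/4}.
\]
By Step 1 the left-hand side tends to zero as $\tau_0\to\infty$. Consequently, for any fixed finite family of cubes $Q$ and all sufficiently large $\tau_0$,
\begin{equation}\label{eqLaw}
\Prob(\xi_\tau\in Q)\geq\tfrac12\Prob(L_1\in Q)\qquad\text{for all }\tau\geq\tau_0.
\end{equation}

\medskip
\emph{Step 4: improving the constant in \eqref{eqTail}.}
Fix $K\geq1$ and $0<\rho<d^{-1/2}$. Cover $B_K$ by disjoint cubes $Q\subset B_{K+1}$ of side $\rho$, and take $\tau_0$ so large that \eqref{eqLaw} holds for them. By \eqref{eqTail},
\[
v(\tau)\leq CK^{-1/2}\delta(\tau)+\int_{B_K}|f_\tau-a_\tau|^2\leq CK^{-1/2}\delta(\tau)+C_K\int_{B_K}|f_\tau-P_\rho f_\tau(0)|^2.
\]
For each $y\in Q$, Lemma \ref{lemV}(a,b) gives $\int_Q|f_\tau-P_\rho f_\tau(y)|^2\leq C\rho^{d+1}D[f_\tau](y)$. Writing $\Gamma(\tau)=\sup_{B_{K+1}}|\nabla P_\rho f_\tau|$, we deduce that
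\[
\int_Q|f_\tau-P_\rho f_\tau(0)|^2\leq C\rho^{d+1}\inf_QD[f_\tau]+C_K\rho^d\,\Gamma(\tau)^2.
\]
By \eqref{eqLaw} we have $\rho^d\leq C_K\Prob(\xi_\tau\in Q)$, and so $\sum_Q\rho^d\inf_QD[f_\tau]\leq C_K\delta(\tau)$. Thus
\begin{equation}\label{eqImproved}
v(\tau)\leq(CK^{-1/2}+C_K\rho)\,\delta(\tau)+C_K\Gamma(\tau)^2.
\end{equation}

To estimate $\Gamma$, we apply \eqref{eqT2} with $k=1$, $t=-\tau$, $r=\rho\tau$ and $x=X(\tau)+\tau z$, where $|z|\leq K+1$. At time $-\sigma$, the averaging scale in that lemma is $\sigma-(1-\rho)\tau\in[\rho\sigma,\sigma]$. By Lemma \ref{lemV}(d) and \eqref{eqCone}, the trajectory in that lemma is then within $C_{K,\rho}\sigma$ of $X(\sigma)$. Letting $\ell\to\infty$ and using Lemma \ref{lemV}(a), we obtain
\[
\Gamma(\tau)\leq C_{K,\rho}\,\tilde v(\tau),\qquad\tilde v(\tau)\coloneqq\tau\int_\tau^\infty\frac{v(\sigma)}{\sigma^2}\,\d\sigma.
\]
For $\tau\geq\tau_0$ we have $\tilde v(\tau)\leq S$, and $\int_{\tau_0}^\infty\tilde v(\tau)\,\d\tau/\tau\leq S$ by Fubini's theorem. Integrating \eqref{eqImproved} against $\d\tau/\tau$ and using Step 2 now gives
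\[
S\leq(CK^{-1/2}+C_K\rho)S+C_{K,\rho}S^2.
\]
We choose $K$, and then $\rho$, so that the first coefficient is at most $1/2$. By Step 1, $C_{K,\rho}S<1/2$ for large $\tau_0$, and therefore $S=0$.
\end{proof}

\subsection{The gradient bound}

\begin{proposition}\label{propGradient}
If $w$ is a smooth solution on $\TT^d\times[0,T]$ with $|w|\leq M$, then
\[
\|\nabla w(t)\|_{L^\infty}+\|\nabla u(t)\|_{L^\infty}\leq C/t\qquad(0<t\leq T).
\]
\end{proposition}
\begin{proof}
Suppose first that a regular solution satisfies $[w]_{2/3}\leq A$ on $[t-1,t]$. By Lemma \ref{lemV}(a) and \eqref{eqT2} with $k=2$,
\[
\|\nabla^2P_rw(t)\|_{L^\infty}\leq C(1+r)^{-2}+CA^2r^{-2/3}.
\]
Hence \eqref{eqStein} gives
\begin{equation}\label{eqBootstrap}
\|w(t)\|_{C^{1,1/3}}+\|\nabla u(t)\|_{L^\infty}\leq C_A.
\end{equation}
The equation and $M$ are invariant under $w\mapsto w(\lambda x,\lambda t)$. It is therefore enough to prove that $t[w(t)]_{2/3}^{3/2}\leq C$.

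If this fails, there are solutions $w_n$, bounded by $M$, for which the maximum $N_n$ of $t[w_n(t)]_{2/3}^{3/2}$ tends to infinity. Let the maximum be attained at $t_n$, let $\lambda_n=t_n/N_n$, and replace $w_n$ by $w_n(\lambda_nx,t_n+\lambda_nt)$. Then $[w_n(0)]_{2/3}=1$, and $[w_n(t)]_{2/3}\leq2$ for $-N_n/2\leq t\leq0$. By \eqref{eqBootstrap}, the $w_n(t)$ are bounded in $C^{1,1/3}$ for $1-N_n/2\leq t\leq0$. Since $[f]_{2/3}\leq(2M)^{1/3}\|\nabla f\|_{L^\infty}^{2/3}$, there are points $x_n$ with $|\nabla w_n(x_n,0)|\geq c>0$.

Let $\zeta_n'=u_n(\zeta_n,t)$ with $\zeta_n(0)=x_n$, and replace $w_n$ by $w_n(x+\zeta_n(t),t)$. The new field is a regular solution with drift exactly $\PP_0w_n$, so $\p_tw_n$ is locally bounded, uniformly in $n$. By the Arzel\`a--Ascoli theorem and interpolation, $w_n$ and $\nabla w_n$ converge locally uniformly along a subsequence. By dominated convergence so do $\Lambda w_n$ and $\PP_0w_n$, and hence so does $\p_tw_n$. The limit is a regular solution on $(-\infty,0]$ with $\nabla w(0,0)\neq0$, contradicting Proposition \ref{propLiouville}.
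\end{proof}

\section{Global well-posedness for the model system}\label{secGWP}
The existence and uniqueness statements of Theorem \ref{thmMain} are contained in the next two theorems. In the critical case, existence holds for all bounded data.

\begin{theorem}\label{thmCritical}
Let $\gamma=1$ and let $w_0\in L^\infty(\TT^d)$ have zero mean. There is a global solution of \eqref{eqModel}, smooth for $t>0$, that attains $w_0$ weakly-$*$ and satisfies
\[
\|w(t)\|_{L^\infty}\leq\|w_0\|_{L^\infty},\qquad t\|\nabla w(t)\|_{L^\infty}\leq C(d,\|w_0\|_{L^\infty}).
\]
All its derivatives are bounded for $t\geq1$. If $w_0$ is continuous, then $w$ is the unique $\cX_1$-solution.
\end{theorem}

\begin{theorem}\label{thmSubcritical}
Let $1<\gamma\leq2$ and $w_0\in\cX_\gamma$. There is a unique global $\cX_\gamma$-solution of \eqref{eqModel}, and all its derivatives are bounded for $t\geq1$.
\end{theorem}

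\subsection{Proof of Theorem \ref{thmCritical}}
Let $M=\|w_0\|_{L^\infty}$. By Lemma \ref{lemEnergy}, the maximum principle and Proposition \ref{propGradient}, the data $P_{1/n}w_0$ give rise to global smooth solutions $w_n$ with $|w_n|\leq M$. Interpolating $H^m$ between $L^2$ and $H^{m+1/2}$ in \eqref{eqEnergy}, we get
\[
\cE_m'+c_m\cE_m^{1+1/(2m)}\leq C_mt^{-1}\cE_m.
\]
Comparison with a large multiple of $t^{-2m}$ shows that $\cE_m\leq C_mt^{-2m}$, uniformly in $n$. So a subsequence converges, locally uniformly in $t>0$ with all derivatives, to a solution $w$ with the stated bounds. It attains $w_0$ because $\p_tw_n$ is bounded in $L^\infty(0,\infty;H^{-1})$.

Suppose now that $w_0$ is continuous, and define $\Omega$ from $w_0$ as in Corollary \ref{corShort}. Then $\Omega(t)\to0$ as $t\to0$. Since $\cV^{1/2}$ is a seminorm, $\Omega$ dominates the corresponding function for $P_{1/n}w_0$. The function $N$ associated with $w_n$ is continuous and vanishes at $0$. Hence Corollary \ref{corShort} gives $N\leq C\Omega$ on an interval independent of $n$.

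On that interval we use \eqref{eqT3} with $\ell=t$ and $r\leq t$, together with \eqref{eqvN}, to obtain
\[
|P_rw_n(x,t)-P_{R+1/n}w_0(X(R))|\leq C\Omega(t),\qquad R=r+t.
\]
On the torus $\|P_1u_n\|_{L^\infty}\leq C\|u_n\|_{L^2}\leq C$, so Lemma \ref{lemV}(d) gives $|U+W|\leq C\log(2+1/\tau)$. Thus $|X(R)-x|\leq Ct\log(2+1/t)$. Letting $r\to0$ and $n\to\infty$, and using the uniform continuity of $w_0$, we see that $\|w(t)-w_0\|_{L^\infty}\to0$ as $t\to0$.

For uniqueness we use commutators in $\dot H^{-1/2}$, as Marchand \cite{Marchand} does for the quasi-geostrophic equation. Let $w$ and $\tilde w$ be $\cX_1$-solutions on $[0,T]$ with the same data, both bounded by $M$. Put $z=w-\tilde w$, $y=\PP z$ and $a=(w+\tilde w)/2$, so that
\[
\p_tz+(u\cdot\nabla)z+(y\cdot\nabla)\tilde w+\nabla(a\cdot z)+\Lambda z=0.
\]
Let $A=I+M^2\PP$, $\cR=\nabla\Lambda^{-1}$ and $\sigma=\cR_jz_j$. Then $z=y-\cR\sigma$. Testing with $\Lambda^{-1}Az$ for $t>0$ gives
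\[
\frac12\frac{\d}{\d t}(z,\Lambda^{-1}Az)+\|z\|_0^2+M^2\|y\|_0^2=(u_jz,\cR_jAz)+(y_j\tilde w,\cR_jAz)+(a\cdot z,\sigma).
\]
The operators $\cR_j$ and $\cR_jA$ are skew-adjoint, and the range of $\PP$ is orthogonal to gradients. So the right-hand side equals
\[
\tfrac12(z,[u_j,\cR_jA]z)+([\tilde w_i,\PP]z,\cR(Az)_i)-\tfrac12([a_j,\cR_j]\sigma,\sigma)+(a\cdot y,\sigma).
\]
The last term is at most $M^2\|y\|_0^2+\frac14\|z\|_0^2$.

Since $w$ and $\tilde w$ are uniformly continuous and $\PP$ maps $L^\infty$ to $BMO$, each of $u_j$, $\tilde w_i$ and $a_j$ can be written as $h_1+h_2$, with $h_1$ smooth in space and $\|h_2\|_{BMO}\leq\varepsilon$, uniformly on $[0,T]$. By the theorem of Coifman, Rochberg and Weiss \cite{CRW}, the commutators with $h_2$ have norm at most $C\varepsilon$ on $L^2$. The commutators with $h_1$ are operators of order $-1$. So the first three terms are at most $C\varepsilon\|z\|_0^2+C'\|z\|_{-1/2}\|z\|_0$, where $C'$ depends on $\varepsilon$ and the two solutions.

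For small $\varepsilon$, Young's inequality now bounds the derivative of $(z,\Lambda^{-1}Az)$ by a constant multiple of itself. This quantity tends to zero as $t\to0$, so $z=0$.\qed

\subsection{Proof of Theorem \ref{thmSubcritical}}
Let $\|w\|_{F_T}=\|w\|_{E_T}+\|\PP w\|_{E_T}$, where $T\leq1$. If this norm is finite then $|w|^2$ is integrable in space and time. Hence every $\cX_\gamma$-solution satisfies
\begin{equation}\label{eqMild}
w=\e^{-t\Lambda^\gamma}w_0-\cB(w,w),
\end{equation}
where
\[
\cB(w,\tilde w)=\int_0^t\e^{-(t-s)\Lambda^\gamma}\Big[\p_j\big((\PP w)_j\tilde w\big)+\tfrac12\nabla(w\cdot\tilde w)\Big]\,\d s.
\]
We claim that $\|\cB(w,\tilde w)\|_{F_T}\leq C\|w\|_{F_T}\|\tilde w\|_{F_T}$, with $C=C(d,\gamma)$.

The kernels of $\p_j\e^{-t\Lambda^\gamma}$ and $\PP\p_j\e^{-t\Lambda^\gamma}$ have $L^1$ norm at most $Ct^{-1/\gamma}$. For $1<\gamma<2$ the claim follows from
\[
\int_0^t(t-s)^{-1/\gamma}s^{2/\gamma-2}\,\d s=Ct^{1/\gamma-1}.
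\]
For $\gamma=2$ we use the estimate of Koch and Tataru \cite[Section 3]{KT},
\[
\Big\|\int_0^t\e^{(t-s)\Delta}\PP\p_jf\,\d s\Big\|_{E_T}\leq C\sup_{t<T}t\|f(t)\|_{L^\infty}+C\sup_{x,\ r^2<T}r^{-d}\int_0^{r^2}\!\!\int_{B_r(x)}|f|.
\]
The same estimate holds without $\PP$, since the symbol of $\PP$ has constant trace $d-1$. This proves the claim.

The projection $\PP$ is bounded on $\cX_\gamma$, and smooth fields are dense there. Hence $\|\e^{-t\Lambda^\gamma}w_0\|_{F_T}\to0$ as $T\to0$. For all small $T$ the contraction principle gives a solution of \eqref{eqMild} with $\|w\|_{F_T}\leq2\|\e^{-t\Lambda^\gamma}w_0\|_{F_T}$, which is unique in a fixed small ball of $F_T$. Any $\cX_\gamma$-solution lies in this ball for small $T$. The same is true if we restart at a positive time, so uniqueness follows.

For $0<\theta<\gamma-1$ the kernels above gain $\theta$ H\"older derivatives at the integrable cost $t^{-(1+\theta)/\gamma}$. By iteration, a bound for $w$ and $\PP w$ in $L^\infty$ on a time interval gives bounds for all derivatives in its interior. In particular $w$ is smooth for $t>0$.

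Finally, fix $p\in(d/(\gamma-1),\infty)$. Since $\PP$ is bounded on $L^p$,
\[
\|\e^{-t\Lambda^\gamma}f\|_{F_T}\leq C_pT^{1-1/\gamma-d/(\gamma p)}\|f\|_{L^\infty},
\]
and the exponent is positive. Thus the existence time and the interior bounds of the solution restarted at $t_0>0$ depend only on an upper bound for $\|w(t_0)\|_{L^\infty}$. This norm is non-increasing, so the solution is global and its derivatives are bounded for $t\geq1$.\qed

\subsection{Proof of Theorem \ref{thmMain}}
It remains to prove decay and blowup. Let $1\leq\gamma\leq2$ and $\mu=\lim_{t\to\infty}\|w(t)\|_{L^\infty}$. Along a subsequence, the translates $w(\cdot,t+n)$ converge to a smooth mean-zero solution $\bar w$, defined for $t\in\RR$, with $\|\bar w(t)\|_{L^\infty}=\mu$ for all $t$.

If $\gamma<2$, evaluating \eqref{eqModulus} at a maximum of $|\bar w|^2$ shows that $D_\gamma[\bar w]=0$ there. If $\gamma=2$, the strong maximum principle gives $|\bar w|\equiv\mu$, and then \eqref{eqModulus} gives $\nabla\bar w=0$. In both cases $\bar w$ is constant in space, so $\mu=0$. By interpolation $\|\nabla w(t)\|_{L^\infty}\to0$. Now
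\[
\frac12\frac{\d}{\d t}\|w\|_0^2+\|w\|_{\gamma/2}^2=\frac12\int_{\TT^d}|w|^2\,\nabla\cdot w
\]
and $\|w\|_{\gamma/2}\geq\|w\|_0$, so $\|w(t)\|_0=O(\e^{-\lambda t})$ for every $\lambda<1$. Interpolating with the bounds on derivatives of arbitrarily high order gives the same statement in $C^k$.

For $0<\gamma<1$, Theorem 1.4 of \cite{KNS} provides, after a change of sign and period, smooth $2\pi$-periodic mean-zero data for which the solution of $\p_th+h\p_xh+\Lambda^\gamma h=0$ blows up in $H^2$ in finite time. The field $w=(h(x_1,t),0,\dots,0)$ has $\PP w=0$ and solves \eqref{eqModel}. No other smooth solution has the same data. Indeed, every smooth solution satisfies $\frac{\d}{\d t}\|u\|_0^2\leq2\|\nabla w\|_{L^\infty}\|u\|_0^2$, so gradients remain gradients. For gradients \eqref{eqModel} is the fractal Burgers system, whose smooth solutions are unique by the usual $L^2$ estimate.\qed

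\medskip
Let us compare this with \cite{Pooley}. Suppose that $\gamma=2$, $d=3$ and $w_0\in\dot H^{1/2}$. Then $\e^{t\Delta}w_0$ and the local solution constructed in \cite{Pooley} both belong to $L^4(0,T;L^6)$. The form $\cB$ is bounded on this space, by the estimate $\|\nabla\e^{t\Delta}f\|_{L^6}\leq Ct^{-3/4}\|f\|_{L^3}$ and the Hardy--Littlewood--Sobolev inequality. So for small $T$ the Picard iterates for \eqref{eqMild} converge both to that solution and to ours, and the two agree. The decay in Theorem \ref{thmMain} then gives $w\in C([0,\infty);\dot H^{1/2})\cap L^2(0,\infty;\dot H^{3/2})$.

\section{Ill-posedness below $H^{1/2}$}\label{secBelow}
In this section $\gamma=2$ and $d=3$. If $\theta>0$ solves the heat equation, then $q=-2\log\theta$ satisfies
\begin{equation}\label{eqHJ}
\p_tq+\tfrac12|\nabla q|^2=\Delta q,
\end{equation}
and $w=\nabla q$ solves \eqref{eqModel}. This is the Cole--Hopf transform.

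\subsection{Proof of Theorem \ref{thmBelow}(i) and (ii)}
For (i) we follow \cite{Jenssen} and take $\theta=1+G$, where $G$ is the heat kernel of $\TT^3$. Let $t$ be small, $L=\log(1/t)$ and $1\leq j\leq3$. Then $|\nabla^j\theta|\leq C(L/\sqrt t)^j\theta$ for $|x|\leq L\sqrt t$, and elsewhere $\nabla^j\theta$ is smaller than any power of $t$. It follows that
\[
\|w(t)\|_\sigma\leq CL^5t^{1/4-\sigma/2}
\]
for $\sigma=0$ and $\sigma=2$, and hence for all $\sigma\in[0,2]$. Since $s<1/2$, this shows that $w(t)\to0$ in $\dot H^s$ and that $\|w\|_{s+1}^2$ is integrable near $t=0$. As $t\to\infty$, all norms of $w$ decay exponentially.

For (ii), let $\rho$ be small. Let $0\leq\chi\leq1$ be smooth, equal to $1$ on $[\rho^2,\rho]$ and supported in $[\rho^2/2,2\rho]$, with $|\chi'(r)|\leq C/r$. Set
\[
q_0(x)=-14\int_{|x|}^\infty\chi(r)\frac{\d r}{r},\qquad w_0=\nabla q_0.
\]
Then $w_0$ is supported in $\overline{B}_{2\rho}$ and $|x||w_0|+|x|^2|\nabla w_0|\leq C$. Hence $|\e^{t\Delta}w_0|\leq C(|x|+\sqrt t)^{-1}$ for $t\leq1$ and $x\in[-\pi,\pi]^3$, so $w_0$ is bounded in $\cX_2$. As $\rho\to0$, we also have $w_0\to0$ in $W^{1,p}$ for every $p<3/2$, and therefore in $\dot H^s$.

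On the other hand, $\theta_0=\e^{-q_0/2}\geq\rho^{-7}$ on $B_{\rho^2}$, so $\theta(T)\geq c_T/\rho$ everywhere. Integrating \eqref{eqHJ} and using $\int q_0\to0$, we find
\[
\frac12\int_0^T\|w\|_{L^2}^2\,\d t=\int_{\TT^3}q_0+2\int_{\TT^3}\log\theta(T)\to\infty.
\]
This proves (ii).\qed

\subsection{Proof of Theorem \ref{thmBelow}(iii)}
Of a weak solution we use only that $w\in L^2(\TT^3\times(0,T))$ and that
\begin{equation}\label{eqWeak}
(w_0,\phi(0))=-\int_0^T\!\!\int_{\TT^3}\Big[w\cdot\big(\p_t\phi+\Delta\phi+(u\cdot\nabla)\phi\big)+\frac12|w|^2\,\nabla\cdot\phi\Big]
\end{equation}
for all $\phi\in C_c^\infty(\TT^3\times[0,T))$. The weak solutions of \cite{Pooley} have these properties.

Let $\Psi(x)=\psi(|x|)x$, where $\psi\in C_c^\infty(1,2)$ is non-negative and not identically zero. Set
\[
w_0=\sum_{j\geq1}\frac{f_j}{j},\qquad f_j(x)=2^{j(3/2-s)}\Psi(2^jx).
\]
The field $\Psi$ is the gradient of a smooth compactly supported function, so $\|f_j\|_\sigma\leq C2^{j(\sigma-s)}$ for $|\sigma|\leq1$. For $j\leq k$ this gives
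\[
|(\Lambda^sf_j,\Lambda^sf_k)|\leq\|f_j\|_{s+1/2}\|f_k\|_{s-1/2}\leq C2^{(j-k)/2}.
\]
Hence $w_0\in\dot H^s$ and $\PP w_0=0$. Put $\alpha=5/2+s<3$. We have $w_0\cdot x\geq0$, and $\int f_j\cdot x|x|^{-\alpha}$ is a positive constant independent of $j$. Therefore
\begin{equation}\label{eqDiverge}
\int_{B_r}w_0\cdot x\,|x|^{-\alpha}\,\d x=\infty\qquad(0<r<1).
\end{equation}

Suppose that $w$ is a weak solution with $u\in L^\infty(0,T;L^p)$. We may assume that $6/(3-2s)<p<3$. Both $\alpha-1$ and $\alpha-3+6/p$ are smaller than $5-\alpha$, so we can choose $\beta>0$ with
\begin{equation}\label{eqBeta}
\beta\max\{\alpha-1,\ \alpha-3+6/p\}<1<\beta(5-\alpha).
\end{equation}
For $0<\varepsilon<1$ we take
\[
\phi=\chi\,x\,\varrho^{-\alpha},\qquad\varrho=(\ell^2+|x|^2)^{1/2},\qquad\ell(t)=(t+\varepsilon)^\beta,
\]
where $0\leq\chi\in C_c^\infty(B_1\times[0,T))$ equals $1$ on $\mathcal N=B_{1/2}\times[0,T/2]$.

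Outside $\mathcal N$, the derivatives of $\phi$ in \eqref{eqWeak} are bounded uniformly in $\varepsilon$, except that $|\p_t\phi|\leq C(1+\ell\ell')$. This is bounded in $L^2(0,T)$ because $\beta>2/5$. So this region makes a bounded contribution. In $\mathcal N$ we have
\[
\nabla\cdot\phi\geq(3-\alpha)\varrho^{-\alpha},\qquad|\nabla\phi|\leq C\varrho^{-\alpha},\qquad|\p_t\phi|+|\Delta\phi|\leq C(1+\ell\ell')\varrho^{-\alpha-1}.
\]
By Young's inequality, the last term of \eqref{eqWeak} absorbs the factor $w$ in the others. H\"older's inequality then gives
\begin{align*}
(w_0,\phi(0))&\leq C+C\iint_{\mathcal N}\Big[|u|^2\varrho^{-\alpha}+\big(1+(\ell\ell')^2\big)\varrho^{-\alpha-2}\Big]\\
&\leq C+C\int_0^T\Big[\|u\|_{L^p}^2\,\ell^{3-\alpha-6/p}+\ell^{1-\alpha}+(\ell')^2\ell^{3-\alpha}\Big]\,\d t,
\end{align*}
with constants independent of $\varepsilon$. By \eqref{eqBeta} the right-hand side stays bounded as $\varepsilon\to0$. By \eqref{eqDiverge} and monotone convergence the left-hand side tends to infinity, which is a contradiction.\qed

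\section{Conclusions}
Among the orders $0<\gamma\leq2$, the model \eqref{eqModel} is globally regular exactly when $\gamma\geq1$, in every dimension. The threshold is thus the same as for the scalar Burgers equation, although the model is a non-local, non-symmetrizable system. For the original model, global well-posedness extends from $\dot H^{1/2}$ to $VMO^{-1}$, and the Sobolev exponent $1/2$ cannot be lowered.

Some questions remain. Theorem \ref{thmBelow} rules out well-posedness and a priori energy bounds in $L^2$, but it does not decide whether every $L^2$ datum has \emph{some} weak solution. For the datum in part (iii), any such solution must start from $\PP w=0$ and immediately develop a divergence-free part that is unbounded in every $L^p$ with $p>2$. For $\gamma=1$, we have not proved uniqueness for bounded discontinuous data. Finally, the constant in Proposition \ref{propGradient} comes from a compactness argument, and it would be interesting to know how it grows with $\|w_0\|_{L^\infty}$.

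\end{document}
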